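\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Pulses of the FitzHugh-Nagumo equations\\ on warped cylinders of arbitrary radius}
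\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FitzHugh-Nagumo system on a warped cylinder with metric $dx^2+\rho(x)^2d\theta^2$. The radius $\rho$ may be large, and may tend to zero or to infinity. We assume only that $\rho'/\rho$ is bounded and that its supremum lies below the speed of the Nagumo front. This threshold cannot be raised.

For slow recovery we construct a pulse and prove that it is stable, with constants that do not depend on the size of the radius. The pulse is orbitally asymptotically stable if and only if $\int_0^\infty\rho^{-2}\,dx=\infty$.
\end{abstract}

\section{Introduction}

The FitzHugh-Nagumo system \cite{FH,Nagumo} is a standard model of conduction in nerve fibers. Talidou, Burchard and Sigal~\cite{TBS} posed it on the surface $\cS$ of the fiber, where it reads
\begin{equation}\label{eq:FHN}
\begin{split}
\p_tu_1&=\Delta_\cS u_1+f(u_1)-u_2\,,\\
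\p_tu_2&=\eps(u_1-\gamma u_2)\,.
\end{split}
\end{equation}
Here $f(y)=y(y-\alpha)(1-y)$ with $0<\alpha<\frac12$, the constant $\gamma$ is positive, and $\eps>0$ is small.

On the real line the system has a traveling wave $\Phi(x-ct)$ known as the \textbf{fast pulse} (Carpenter~\cite{Carpenter}, Hastings~\cite{Hastings}, Jones, Kopell and Langer~\cite{JKL}). As $\eps\to0$, its speed tends to the speed
$$c_0:=(1-2\alpha)/\sqrt2$$
of the front of the scalar Nagumo equation. Its stability is due to Jones~\cite{Jones} and Yanagida~\cite{Yanagida}. Stability of planar pulses in higher dimensions goes back to Tsujikawa, Nagai, Mimura, Kobayashi and Ikeda~\cite{TNMKI}.

The work closest to ours is \cite{TBS}. It proves that $\Phi$ is stable on a standard cylinder of radius $R\le1$. It also treats warped cylinders with $\|\rho-R\|_{C^2}\le\delta R$, where $R\le1$ and $\delta$ is small depending on $\eps$. There, solutions that start near $\Phi$ approach an $O(\delta)$-neighborhood of its translates, but are not shown to converge. This program has been continued by Karali, Sigal and Tzirakis (see \cite{Sigal}), to our knowledge for thin cylinders.

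Several related results concern other equations. De Rijk and van Winden~\cite{dRvW} prove Lyapunov stability of planar waves in $\R^d$ against bounded perturbations, assuming spectral stability and a positive definite diffusion matrix. Scalar fronts can be blocked by a widening cross section (Berestycki, Bouhours and Chapuisat~\cite{BBC}, Eberle~\cite{Eberle}). Expanding fronts can retain an angle-dependent shift, both in Euclidean space (Yagisita~\cite{Yagisita}, Roussier~\cite{Roussier}, Roquejoffre and Roussier-Michon~\cite{RRM}) and in hyperbolic space (Matano, Punzo and Tesei~\cite{MPT}).

Here we remove both smallness conditions on the surface in \cite{TBS}. We prove that
\begin{enumerate}[\em (i)]
\item for small $\eps$, a stable pulse exists whenever $\rho'/\rho$ is bounded and $\sup\rho'/\rho<c_0$, and the constant $c_0$ is optimal;
\item the range of $\eps$ and the size of the admissible perturbations depend on the surface only through the bounds on $\rho'/\rho$;
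\item all nearby solutions converge to time shifts of the pulse exactly when $\int_0^\infty\rho^{-2}dx$ diverges.
\end{enumerate}

\subsection{Main results}

Let $\cS_\rho$ be the cylinder $\R\times S^1$ with the metric $dx^2+\rho(x)^2d\theta^2$, where $\rho$ is positive and of class $C^2$. Thus $x$ is arclength along the meridians, and
$$
\Delta_{\cS_\rho}=D+\rho^{-2}\p_\theta^2\,,\qquad D:=\p_x^2+\kappa\,\p_x\,,\qquad \kappa:=\rho'/\rho\,.
$$
The function $\kappa$ is the geodesic curvature of the parallels. We fix $K>0$ and $\kappa_0\in[0,c_0)$, and assume that
\begin{equation}\label{eq:H}
-K\le\kappa(x)\le\kappa_0\qquad(x\in\R)\,.
\end{equation}
For the surface in $\R^3$ obtained by rotating the graph of a function $r$, one has $\kappa=r'/(r\sqrt{1+r'^2})$. So the hypothesis covers the surfaces of \cite{TBS}. It also covers \emph{every} graph with $\inf r>1/c_0$, however steep.

To describe the pulse, set $u_*:=\frac23(1+\alpha)$ and $w_*:=f(u_*)$. Throughout,
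$$
0<\gamma<\frac{u_*}{w_*}=\frac9{(2-\alpha)(1-2\alpha)}\,.
$$
The \textbf{singular pulse} $\bar U=(\bar u,\bar w)$ vanishes for $\tau<0$, and solves $\bar w=f(\bar u)$, $\bar w'=\bar u-\gamma\bar w$ between its jumps. At $\tau=0$ the function $\bar u$ jumps to $1$. It then decreases and reaches $u_*$ at a finite time $\tau_*$. There it jumps to $u_*-1$, and afterwards it increases to $0$.

We measure a perturbation $v=\sum_n\hat v_n(x)e^{in\theta}$, with $\hat v_n$ bounded and continuous, in the Wiener norm
$$
\|v\|_\cA:=\sum_{n\in\Z}\|\hat v_n\|_\infty\,.
$$
This norm does not involve $\rho$, dominates the supremum norm, and requires no decay in $x$. On standard cylinders of radius $R\ge1$ it is bounded by an absolute constant times the $H^2$-norm, by the Cauchy-Schwarz inequality.

\begin{theorem}[Pulses and their stability, arbitrary radius]\label{thm:main}
There are constants $\eps_0,C>0$, depending only on $\alpha,\gamma,K,\kappa_0$, and for each $\eps\in(0,\eps_0]$ constants $\delta_\eps,\nu_\eps,C_\eps>0$, with the following property. For every $\rho$ satisfying Eq.~\eqref{eq:H}, Eq.~\eqref{eq:FHN} on $\cS_\rho$ has an axisymmetric solution $U(t,x)$, defined for all $t\in\R$, such that:
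\begin{enumerate}[(i)]
\item {\em (Shape.)} There is a function $T$ with $C^{-1}\le T'\le C$ such that $|U(t,x)|\le C_\eps e^{-\nu_\eps|t-T(x)|}$, and
$$|U(t,x)-\bar U(\tau)|\le C\sqrt\eps\,,\qquad\tau=\eps(t-T(x))\,,$$
unless $\tau$ is within $C\sqrt\eps$ of $0$ or $\tau_*$. Everywhere, $U_1\le1+C\sqrt\eps$ and $U_2\ge-C\sqrt\eps$.

\item {\em (Uniform stability.)} Let $t_0\in\R$ and $\delta:=\|u_0-U(t_0)\|_\cA<\delta_\eps$. Then the solution with $u(t_0)=u_0$ exists for all $t\ge t_0$, and
$$\|u(t)-U(t)\|_\cA\le C_\eps\delta\,.$$
Moreover, there is a function $h_*(\theta)$ with $\|h_*\|_\cA\le C_\eps\delta$ such that
$$\|u(t)-U(t+h_*(\theta),x)\|_\cA\to0\qquad(t\to\infty)\,.$$

\item {\em (Symmetrization.)} If $\int_0^\infty\rho^{-2}dx=\infty$, then $h_*$ is constant. With $X:=T^{-1}$,
\begin{equation}\label{eq:rate}
\|u(t)-U(t+h_*)\|_\cA\le C_\eps\,\delta\,\exp\Bigl(-\nu_\eps\int_{X(t_0)}^{X(t)}\frac{dx}{1+\rho(x)^2}\Bigr)\,.
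\end{equation}

\item {\em (Persistent asymmetry.)} If $\int_0^\infty\rho^{-2}dx<\infty$, then for each $t_0$ the function $h_*$ is non-constant for an open dense set of $u_0$ in the ball $\delta<\delta_\eps$. As $t\to\infty$, these solutions remain at a positive distance, in the supremum norm, from the set of axisymmetric functions.
\end{enumerate}
\end{theorem}

For example, if $\rho(x)\sim x^p$ as $x\to\infty$, then the pulse is orbitally asymptotically stable precisely for $p\le\frac12$. The paraboloid is the borderline case.

For bounded radii we also obtain exponential stability in the space used in \cite{TBS},
$$
H^{2,1}:=\{u\in L^2(\cS_\rho)^2\mid\Delta_{\cS_\rho}u_1,\ \p_xu_2\in L^2(\cS_\rho)\}\,,
$$
with its natural norm $\|\cdot\|_{2,1}$.

\begin{theorem}[Exponential stability, bounded radius]\label{thm:H21}
Let $\eps,\rho,U$ be as in Theorem~\ref{thm:main}, and assume that $\rho$, $1/\rho$ and $\rho''$ are bounded. There are $\delta',\nu',C'>0$, depending also on $\eps$ and $\rho$, such that if $\delta:=\|u_0-U(t_0)\|_{2,1}\le\delta'$, then the solution with $u(t_0)=u_0$ is global and
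$$
\|u(t)-U(t+h_*)\|_{2,1}\le C'\delta\, e^{-\nu'(t-t_0)}\qquad(t\ge t_0)
$$
for some $h_*\in\R$ with $|h_*|\le C'\delta$.
\end{theorem}

In place of the non-decaying error term in \cite[Theorem 1.2]{TBS}, we thus have convergence to an exact solution. For constant $\rho$, the stability statements apply to the classical fast pulse $U=\Phi(x-ct)$; see Section~\ref{sec:pulse}. So the conclusion of \cite[Theorem 1.1]{TBS} holds for all $R>0$, with a single $\eps_0$.

The last result shows that $c_0$ cannot be replaced by a larger number.

\begin{proposition}[Blocking]\label{prop:block}
Let $c_0<\kappa_1\le K$. There are $\nu,\ell>0$ with the following property. Suppose that $|\kappa|\le K$, and that $\kappa\ge\kappa_1$ on $[-\ell,\ell]$. Let $u$ be a bounded solution of Eq.~\eqref{eq:FHN} for $t\in\R$, with any $\eps$, such that $u_1\le1+\nu$, $u_2\ge-\nu$, and $u_1\to0$ as $t\to-\infty$ uniformly on every set $\{x\ge x_0\}$. Then $u_1<\frac12$ for $x\ge\ell$ and all $t$.
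\end{proposition}

We do not settle the endpoint $\kappa_0=c_0$, nor whether $\|\cdot\|_\cA$ can be replaced by the supremum norm in Theorem~\ref{thm:main}.

\subsection{Outline of the arguments}

The surface is not close to a standard cylinder, so there is no moving frame and no spectrum to work with. We rely instead on positivity for the scalar equation. Section~\ref{sec:tools} constructs a stable scalar front. It also shows that the linearized system decays once its potential is made negative. We call that the damped system.

In Section~\ref{sec:pulse} we write $u_1$ as a front, minus a second front (the back of the pulse), plus a slow field. The comparison principle for the two fronts controls the delay between them for all time.

Section~\ref{sec:lin} is the core of the paper. The linearization about $U$ differs from a damped system only in two zones, around the front and the back. In the spirit of the Birman-Schwinger principle, this turns each angular mode into a renewal equation on the zones. Its kernel is positive up to an error of order $\eps$. Because $\p_tU$ is an exact solution, the error is small compared with the angular damping, however weak that is. The outcome is an $L^1$-estimate in time which is uniform in the mode and in the radius.

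In Section~\ref{sec:nonlin} we modulate the phase of the pulse, as is customary for planar waves~\cite{Kapitula,dRvW}. The square of the gradient of the phase is a critical term. We control it by the interpolation in the Wiener algebra that Lei and Lin~\cite{LL} used for the Navier-Stokes equations.

\subsection{Preliminaries and notation}

The letters $C,m,b$ denote positive constants that may change from line to line. They depend on $\alpha,\gamma,K,\kappa_0$ and on the constants in the hypotheses of the statement at hand. They never depend on $\eps$, on the angular mode, or otherwise on $\rho$. Constants $C_\eps$ may also depend on $\eps$, which is always taken sufficiently small.

A dot means $\p_t$, and $\|\cdot\|$ is the supremum norm. Solutions are mild solutions, bounded on bounded time intervals. Since $\kappa$ is bounded, they obey the maximum principle (use the barrier $e^{Ct}\cosh x$), and they coincide with the continuous distributional solutions that are bounded in this sense. For bounded $q$, Harnack's inequality and the interior estimates for $\p_t-D-q$ hold with uniform constants. We often use that
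$$
f'\le\tfrac13\,,\qquad f'\le-\alpha\ \text{ outside }(0,u_*)\,,\qquad f(u_*-y)+f(y)=w_*\,.
$$

A \textbf{clock} is a function $T:\R\to\R$ with $m\le T'\le C$ and $|T''|\le C$ almost everywhere. Given a clock, we write $X=T^{-1}$ and $\xi=t-T(x)$. Note that $|(\p_t-D)e^{\pm b\xi}|\le Cb\,e^{\pm b\xi}$ for $b\le1$.

For the angular mode $n\in\Z$ we set
$$
\mu:=\frac{n^2}{\rho^2}\,,\qquad\bar\mu:=\frac\mu{1+\mu}\,,\qquad\tilde\mu(x):=\int_\R\frac{\bar\mu(x')\,dx'}{(1+|x-x'|)^3}\,,
$$
with a subscript $n$ when needed. Since $|\bar\mu'|\le C\bar\mu$, we have, for all $x,x'$ and all intervals $I$,
\begin{equation}\label{eq:mu}
m\bar\mu\le\tilde\mu\le1\,,\qquad\tilde\mu(x')\le(1+|x-x'|)^3\tilde\mu(x)\,,\qquad\int_I\tilde\mu\le C+\int_I\bar\mu\,.
\end{equation}
Finally, $E:=\operatorname{diag}(1,0)$, and
$$Jy(t):=\eps\int_{-\infty}^te^{-\eps\gamma(t-s)}y(s)\,ds\,.$$

\section{Scalar fronts and the damped system}\label{sec:tools}

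\subsection{The scalar equation}

The first lemma is a linear version of the squeezing technique of Fife and McLeod~\cite{FM} and Chen~\cite{Chen}.

\begin{lemma}[Positive solutions]\label{lem:pos}
Let $T$ be a clock and $L\ge1$. Let $|q|\le C$, with $q\le-\alpha/2$ where $|\xi|>L$. Suppose that $\dot y=(D+q)y$ has a solution $p$ on $\R^2$ such that $0<p\le Ce^{-b|\xi|}$, and $p\ge m$ where $|\xi|\le L$. Let $\Pi_V(t,s)$ be the propagator of $\dot y=(D+q-V)y$.
\begin{enumerate}[(i)]
\item For each $s$ and $y$ there is a number $h$ with $|h|\le C\|y\|$ and
$$\|\Pi_0(t,s)y-hp(t)\|\le Ce^{-b(t-s)}\|y\|\qquad(t\ge s)\,.$$
\item Let $V\ge0$ be locally bounded, with $V(t,x)\ge\beta(x)$ where $|\xi|\le L$. If $0\le\beta\le1$ and $|\beta'|\le C\beta$, then
$$\|\Pi_V(t,s)\|\le C\exp\Bigl(-m\int_{X(s)}^{X(t)}\beta\Bigr)\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $y$ real. For large $M$, the function $e^{-\alpha(t-s)/2}+M(1-e^{-\alpha(t-s)/2})p$ is a supersolution. The norms
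$$|y|_t:=\inf\{A+2MB\mid A,B\ge0,\ |y|\le Ap(t)+B\}$$
are uniformly equivalent to $\|\cdot\|$, and the supersolution gives
\begin{equation}\label{eq:const}
|\Pi_0(s+2,s)1|_{s+2}\le(1+e^{-\alpha})M<2M\,.
\end{equation}
Choose $L'\ge L$ such that $8Mp\le1$ where $|\xi|>L'$. Let $0\le\nu\le1$, and suppose that at time $t$
\begin{equation}\label{eq:gain}
|y|\le(1-\nu)p\ \text{ where }|\xi|\le L'\,,\qquad|y|\le(1+\nu)p\ \text{ elsewhere}.
\end{equation}
Then $|y|\le(1-\nu)p+\nu/(4M)$, so $|y|_t\le1-\nu/2$.

(i) Let $y$ be a solution with $|y(s)|\le p(s)$. One of the nonnegative solutions $p\pm y$ is at least $p$ at the point $(s+1,X(s+1))$. By Harnack's inequality it is at least $2\nu p$ at time $s+2$ for $|\xi|\le L'$, with a uniform $\nu>0$. Hence $y\mp\nu p$ satisfies Eq.~\eqref{eq:gain} at that time. A function bounded by $Ap+B$ is the sum of one bounded by $Ap$ and one bounded by $B$. With Eq.~\eqref{eq:const}, it follows that $\inf_h|y(t)-hp(t)|_t$ contracts by a fixed factor in each time step of length $2$, for every solution $y$. The minimizing numbers $h$ then converge geometrically.

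(ii) By comparison we may take $V=\beta\one_{|\xi|\le L}$. Then $\Pi_V(t,s)p(s)\ge e^{-2}p(t)$ for $t\le s+2$, and so
$$
p(s+2)-\Pi_V(s+2,s)p(s)\ge e^{-2}\int_s^{s+2}\Pi_0(s+2,t)V(t)p(t)\,dt\,.
$$
The right side is at least $m\beta(X(s))$ where $|\xi|\le L'$. Thus $\Pi_V(s+2,s)p(s)$ satisfies Eq.~\eqref{eq:gain} with $\nu=m\beta(X(s))$. By Eq.~\eqref{eq:const}, $\Pi_V(s+2,s)$ has norm at most $1-m\beta(X(s))$ from $|\cdot|_s$ to $|\cdot|_{s+2}$. Now iterate.
\end{proof}

The assumption $\kappa_0<c_0$ enters only through the next lemma.

\begin{lemma}[The scalar front]\label{lem:front}
The equation $\dot\phi=D\phi+f(\phi)$ has a solution on $\R^2$ with $0<\phi<1$ and $\dot\phi>0$ such that, for some clock $T_0$,
$$|\phi-\one_{\xi>0}|+|\dot\phi|+|\ddot\phi|\le Ce^{-b|\xi|}\,.$$
For each $L$ there is a constant $m(L)>0$ such that $\dot\phi\ge m(L)$ where $|\xi|\le L$.
\end{lemma}

\begin{proof}
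The Nagumo front $\phi_0(x)=(1+e^{x/\sqrt2})^{-1}$ satisfies
$$D\phi_0+f(\phi_0)=(\kappa-c_0)\phi_0'=(c_0-\kappa)\phi_0(1-\phi_0)/\sqrt2\,,$$
and so do its translates. Let $y$ be the solution with $y(0,x)=\phi_0(x+j)$. The maximum principle, applied to $\dot y$, to $\rho\,\p_xy$ and to $y$, gives
\begin{equation}\label{eq:mono}
\dot y>0\,,\qquad\p_xy\le0\,,\qquad\phi_0(x+j)\le y\le\phi_0(x+j-(c_0+K)t)\,.
\end{equation}

We claim that $\dot y\ge m$ wherever $y=\frac12$. Fix $\alpha'\in(\alpha,\frac12)$. By \cite{FM}, the solution of $\dot v=\p_x^2v+f(v)$ with data $\alpha'\one_{x\le0}$ converges uniformly to a translate of $\phi_0(x-c_0t)$. The function $v(t,x+\kappa_0t)$ is nonincreasing in $x$, so all its translates are subsolutions of our equation. Since $\kappa_0<c_0$, there is a uniform $t_1$ such that $y(t,x)\ge\alpha'$ implies $y(t+t_1,x)>\frac12$.

Now let $y(t,x)=\frac12$ with $t\ge t_1+1$. Then $y(t-t_1,x)<\alpha'$. As $\dot y\le C$, we have $\dot y(s,x)\ge m$ for some $s\in[t-t_1,t-m]$, and Harnack's inequality gives the claim. If $t\le t_1+1$, then $|x+j|\le C$ by Eq.~\eqref{eq:mono}, and the claim follows from $\dot y(t)\ge e^{-Ct}e^{tD}\dot y(0)$.

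The function $f(y)/y$ increases on $(0,\frac12]$, and $f(y)/(1-y)$ increases on $[\frac12,1)$. Hence $\dot y-my$ on $\{y<\frac12\}$, and $\dot y-m(1-y)$ on $\{y>\frac12\}$, are supersolutions of the linearized equation. By the claim and the maximum principle,
$$\dot y\ge m\min\{y,1-y\}\,.$$
Shift time so that $y(0,0)=\frac12$, and let $j\to\infty$. The initial time tends to $-\infty$ by Eq.~\eqref{eq:mono}. A subsequence converges to a solution $\phi$ on $\R^2$ with $0<\phi<1$, $\p_x\phi\le0$ and $\dot\phi\ge m\min\{\phi,1-\phi\}$. Define $S(x)$ by $\phi(S(x),x)=\frac12$. Then $0\le S'\le C$, and $|\phi-\one_{t>S}|\le e^{-m|t-S|}$. Interior estimates give the same decay for $\dot\phi$ and $\ddot\phi$.

At the time $s=S(x)-C$ we have $\phi(s,x')\le\alpha/2+e^{x-x'}$ for all $x'$. Comparison with $\alpha/2+e^{C(t-s)+x-x'}$ shows that $S(x+\ell)\ge S(x)+1$ for a uniform $\ell$. Therefore $T_0(x):=\ell^{-1}\int_x^{x+\ell}S$ is a clock, and $|T_0-S|\le C$. Finally, given $(t,x)$ with $|\xi|\le L$, choose $x'$ with $S(x')=t-1$. Then $|x-x'|\le C(L+1)$, and Harnack's inequality bounds $\dot\phi(t,x)$ below by a multiple of $\dot\phi(t-1,x')\ge m$.
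\end{proof}

\begin{lemma}[Forced fronts]\label{lem:forced}
Let $0\le a\le1$ satisfy $a(t)=\phi(t+\sigma_0)$ for $t\le0$, and $\dot a=Da+f(a)+g$ for $t>0$. If $\|g\|$ is sufficiently small, then there is a smooth function $\sigma$, equal to $t+\sigma_0$ for $t\le0$, such that
$$|\dot\sigma-1|+|\ddot\sigma|+\|a(t)-\phi(\sigma(t))\|\le C\|g\|\,.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pos}(i) with $q=f'(\phi)$ and $p=\dot\phi$, and fix $t_*$ with $Ce^{-bt_*}\le\frac14$. Given $\sigma_k$, let $d_k:=\|a(kt_*)-\phi(\sigma_k)\|$. By Duhamel's formula and Taylor's theorem there is $\sigma_{k+1}=\sigma_k+t_*+O(d_k)$ with
\begin{equation}\label{eq:step}
d_{k+1}\le\tfrac14d_k+C(d_k^2+\|g\|)\,.
\end{equation}
Since $d_0=0$, we get $d_k\le C\|g\|$ for all $k$. Interpolate smoothly between the values $\sigma(kt_*)=\sigma_k$.
\end{proof}

\subsection{The damped system}

Let $-C\le q(t,x)\le-\alpha/2$. Denote by $G_\mu g$ the bounded solution on $\R^2$ of $\dot y=(D+q-\mu)y+g$. The operator $G_\mu$ preserves positivity, and $G_01\ge m$. Comparison with $e^{b(t-s)}\cosh b(x'-x)$ gives
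\begin{equation}\label{eq:G}
|G_\mu((1+\mu)g)(t,x)|\le C\sup_{s\le t,\ x'}e^{-b|x-x'|-b(t-s)}|g(s,x')|\,.
\end{equation}
The \textbf{damped system} is
\begin{equation}\label{eq:damped}
\dot y=(D+q-\mu)y-w+g\,,\qquad\dot w=\eps(y-\gamma w)\,.
\end{equation}

\begin{lemma}[Decay for the damped system]\label{lem:damped}
There is $\delta_0>0$, depending only on $\alpha,\gamma,K,\kappa_0$, with the following property. Suppose that $|q+\alpha|\le\delta_0$ where $\eps|\xi|\ge\tau_1$, for some clock and some constant $\tau_1$. If $\eps$ is small and $g/(1+\mu)$ is bounded, then Eq.~\eqref{eq:damped} has a unique bounded solution $y=\cG_\mu g$, $w=Jy$ on $\R^2$. For bounded $g$,
\begin{equation}\label{eq:cG}
|\cG_\mu((1+\mu)g)(t,x)|\le C\sup_{s\le t,\ x'}e^{-b|x-x'|-b\eps(t-s)}|g(s,x')|\,.
\end{equation}
The propagator of the homogeneous system has norm at most $Ce^{-b\eps(t-s)}$.
\end{lemma}

\begin{proof}
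It suffices to bound $|y(t_0,x_0)|$ by the right side of Eq.~\eqref{eq:cG} at $(t_0,x_0)$, when $g$ and the solution $(y,w)$ of Eq.~\eqref{eq:damped} are bounded for $t\le t_0$. Indeed, this gives uniqueness, and existence follows by cutting off $g$ in the remote past. The factor $1+\mu$ can then be inserted, by Eq.~\eqref{eq:G} and the identity
\begin{equation}\label{eq:res}
\cG_\mu=G_\mu-\cG_\mu JG_\mu\,.
\end{equation}
The homogeneous solution with data $(y_0,w_0)$ at time $s$ is $y=y^0-\cG_\mu(Jy^0+e^{-\eps\gamma(t-s)}w_0\one_{t>s})$. Here $y^0$ solves the scalar equation with data $y_0$ and vanishes for $t<s$. So the last claim follows as well.

First let $q\equiv-\alpha$, and put $B=\alpha+\mu-D$. In the norm $\sup_x|y(x)|/\cosh b(x-x_0)$ with $b$ small, $e^{-tB}$ has norm at most $e^{-\alpha t/2}$. Hence $B^{-1}$ is bounded, and
$$(\lambda+B^{-1})^{-1}=\lambda^{-1}-\lambda^{-2}(\lambda^{-1}+B)^{-1}$$
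is uniformly bounded for $\Re\lambda\ge\gamma/2$. A contour integral shows that $e^{-\tau B^{-1}}$ has norm at most $Ce^{\gamma\tau/2}$. Integration by parts in $y=G_\mu(g-w)$ gives
$$\dot w=-\eps(\gamma+B^{-1})w+\eps\bigl(G_\mu g+B^{-1}G_\mu\dot w\bigr)\,.$$
Let $|\cdot|_*$ be the supremum over $t\le t_0$ of $e^{\eps\gamma(t-t_0)/4}$ times the spatial norm. Then
$$|w|_*\le C(|g|_*+|\dot w|_*)\,,\quad|y|_*\le C(|g|_*+|w|_*)\,,\quad|\dot w|_*\le\eps(|y|_*+\gamma|w|_*)\,.$$
For small $\eps$ we conclude that $|y|_*\le C|g|_*$. This proves the desired bound in this case, with a constant that we call $C_0$.

For general $q$ take $\delta_0=1/(2C_0)$. Let $b$ be at most half of $\gamma$ and of the exponents obtained so far. Let $\pi$ be the projection of $\R$ onto $[-\tau_1-2,\tau_1+2]$, and set
$$W(t,x):=\exp\bigl(-b|x-x_0|-b\eps(t_0-t)-\Lambda\pi(\eps\xi)\bigr)\,,\qquad\Lambda\ge1\,.$$
If $\Lambda\eps$ is small, then $W(t,x)\le e^{\frac32b|x-x'|+b\eps(t-s)}W(s,x')$ for $s\le t$. Let $|y|_W:=\sup_{t\le t_0,x}W|y|$, and let $|y|'_W$ be the same supremum restricted to $\eps|\xi|\le\tau_1$. Treating $(q+\alpha)y$ as a source, the first case gives
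$$|y|_W\le C|g|_W+C|y|_W'\,.$$
Next, $W|Jy|\le C|y|_W$ everywhere. Where $\eps|\xi|\le\tau_1+1$ we have the better bound
$$W|Jy|\le|y|_W\int_0^\infty e^{-\gamma\tau/2-\Lambda\min\{\tau,1\}}d\tau\le C\Lambda^{-1}|y|_W\,.$$
So $y=G_\mu(g-Jy)$ and Eq.~\eqref{eq:G} yield $|y|_W'\le C|g|_W+C(\Lambda^{-1}+e^{-m/\eps})|y|_W$. None of these constants depends on $\Lambda$. Taking $\Lambda$ large and then $\eps$ small, we get $|y|_W\le C|g|_W$. As $\pi$ is bounded, this is the desired bound.
\end{proof}

\section{Pulses on warped cylinders}\label{sec:pulse}

The stability proof uses only the following properties of an axisymmetric solution $U$ on $\R^2$ with $|U|\le C$. There are clocks $T_+$ (the front) and $T_-$ (the back), and constants $L\ge1$ and $\tau_1$ independent of $\eps$ and $\rho$, such that with
$$\xi_\pm:=t-T_\pm(x)\,,\qquad Z_\pm:=\{|\xi_\pm|\le L\}\,,\qquad Z:=Z_+\cup Z_-$$
we have:
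\begin{enumerate}[(P1)]
\item $m\le\eps(T_--T_+)\le C$;
\item $f'(U_1)\le-\alpha/2$ outside $Z$, and $|f'(U_1)+\alpha|\le\delta_0$ where $\eps|\xi_+|\ge\tau_1$;
\item $\pm\dot U_1\ge m$ on $Z_\pm$;
\item $U_1-\gamma U_2\ge m$ where $\xi_-=-\eps^{-1/2}$.
\end{enumerate}
For constant $\rho$, the classical fast pulse has these properties, with linear clocks. Indeed, as $\eps\to0$ its speed tends to $c_0$, and its orbit converges to the singular orbit formed by the Nagumo front, the back at $u_2=w_*$, and the two slow arcs of $\bar U$ \cite{JKL}.

\begin{proposition}[Existence]\label{prop:exist}
Under Eq.~\eqref{eq:H}, for small $\eps$ there is a solution $U$ that satisfies (P1)--(P4), and also Theorem~\ref{thm:main}(i) with $T=T_+$.
\end{proposition}

\subsection{Decomposition into a front, a back, and a slow field}

Let $z_*:=u_*-1$ and $\bar z:=\bar u-\one_{(0,\tau_*)}$. The function $\bar z$ is Lipschitz and takes values in $[z_*,0]$, with $\bar z(0)=0$ and $\bar z(\tau_*)=z_*$. Fix a small $\delta_1>0$ such that $f'\le-\alpha/2$ outside $(3\delta_1,u_*-3\delta_1)$. Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\delta_1,1-\delta_1]$. Define
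$$
Q(a_+,a_-,z):=f(a_+-a_-+z)-f(a_+)+f(a_-)-\zeta(a_+)z-\zeta(a_-)(z-z_*)\,.
$$
Then
\begin{equation}\label{eq:Q}
Q(a,0,0)=0\,,\quad Q(1,0,z)=f(1+z)\,,\quad Q(1,a,z_*)=w_*\,,\quad Q(1,1,z)=f(z)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:Qz}
\p_zQ\le-\alpha/2\qquad(0\le a_\pm\le1,\ \ z_*-\delta_1\le z\le\delta_1)\,.
\end{equation}
If one of $\zeta(a_\pm)$ equals $1$, this holds because $f'\le\frac13$. Otherwise $a_+-a_-$ is within $2\delta_1$ of $\{-1,0,1\}$, so that $a_+-a_-+z\notin(3\delta_1,u_*-3\delta_1)$.

Let $[\,\cdot\,]$ denote truncation to $[-\vartheta_0,\vartheta_0]$, where $\vartheta_0$ is a small constant. For $t>0$ we solve
\begin{equation}\label{eq:three}
\begin{aligned}
\dot a_\pm&=Da_\pm+f(a_\pm)+\zeta(a_\pm)\vartheta_\pm\,,\qquad\vartheta_+:=[z]\,,\quad\vartheta_-:=[z_*-z]\,,\\
\dot z&=Dz+Q(a_+,a_-,z)-w\,,\\
\dot w&=\eps(a_+-a_-+z-\gamma w)\,.
\end{aligned}
\end{equation}
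If each truncation is inactive where its factor $\zeta$ is nonzero, then $(a_+-a_-+z,w)$ solves Eq.~\eqref{eq:FHN}. Given $\sigma_0\in\R$, we set
$$a_+=\phi(t+\sigma_0)\,,\qquad a_-=\phi(t+\sigma_0-\tau_*/\eps)\,,\qquad\vartheta_\pm=0\qquad(t\le0)\,,$$
and $(z,w)=(\bar z,\bar w)(\eps(\sigma_0-T_0(x)))$ at $t=0$. The solution is global, because $0\le a_\pm\le1$ and $\p_zQ\le\frac13$.

Lemma~\ref{lem:forced} provides phases $\sigma_\pm(t)$ for $a_\pm$, and clocks $T_\pm:=\sigma_\pm^{-1}\circ T_0$. If $\vartheta_0$ is small, then $a_\pm$ is close to $0$ or $1$ for large $|\xi_\pm|$. Comparison with $e^{-b|\xi_\pm|}$ in those regions gives
\begin{equation}\label{eq:apm}
|a_\pm-\one_{\xi_\pm>0}|\le Ce^{-b|\xi_\pm|}\,,\qquad\zeta(a_\pm)=0\ \text{ unless }|\xi_\pm|\le C\,.
\end{equation}
Write $\tau:=\eps\xi_+$ and $\eta:=\sqrt\eps$. At $t=0$ we have $(z,w)=(\bar z,\bar w)(\tau)$. Define the excess delay $\Theta(t)$ of the back by
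$$\sigma_-(t)=\sigma_+\bigl(t-(\tau_*+\Theta(t))/\eps\bigr)\,.$$
Then $\Theta(0)=0$, $|\dot\Theta|\le C\eps$, and
\begin{equation}\label{eq:lag}
\eps\xi_-=\lambda\,(\tau-\tau_*-\Theta(t))\quad\text{with}\quad m\le\lambda(t,x)\le C\,.
\end{equation}
In the next two lemmas we assume that
\begin{equation}\label{eq:boot}
|\Theta|\le2\eta\,,\qquad|z-\bar z(\tau)|\le\eps^{1/4}\qquad(0\le t\le t_1)\,,
\end{equation}
and improve both bounds on this interval.

\begin{lemma}[The slow field]\label{lem:slow}
The quantity $|z-\bar z(\tau)|+|w-\bar w(\tau)|$ is at most $C\eta$. Where $\tau\le\tau_*-4\eta$, it is at most $C\eps$.
\end{lemma}

\begin{proof}
Let $\hat z$ be a mollification of $\bar z$ at scale $\eps$. Then $\hat z-\bar z$ and $(\p_t-D)\hat z(\tau)$ are $O(\eps)$. The differences $y=z-\hat z(\tau)$ and $\omega=w-\bar w(\tau)$ are $O(\eps)$ at $t=0$, and solve
$$\dot y=(D+q)y-\omega+g_1\,,\qquad\dot\omega=\eps(y-\gamma\omega+g_2)\,.$$
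Here $q$ is a mean value of $\p_zQ$, and
$$g_1=Q(a_+,a_-,\bar z)-\bar w+O(\eps)\,,\qquad g_2=a_+-a_--\one_{(0,\tau_*)}(\tau)+O(\eps)\,.$$
Outside $[0,t_1]$, extend $q$ by $-\alpha$ and the sources by $0$. By Eqs.~\eqref{eq:Qz} and \eqref{eq:apm}--\eqref{eq:boot}, and since $\bar z(\tau)\to0$ as $\tau\to\infty$, Lemma~\ref{lem:damped} applies with a fixed $\tau_1$.

We estimate $g_1$ by Eq.~\eqref{eq:Q}. For $\tau\le\tau_*-3\eta$ we have $a_-=O(\eps)$, so $|g_1|\le C(1-a_+)|\bar z|+C\eps\le C\eps$. For $|\tau-\tau_*|\le3\eta$ we have $a_+=1+O(\eps)$ and $(\bar z,\bar w)=(z_*,w_*)+O(\eta)$, so $g_1=O(\eta)$. For larger $\tau$, both $a_\pm$ are $1+O(\eps)$, so $g_1=O(\eps)$. Likewise $|g_2|\le Ce^{-b|\xi_+|}+C\eps+\one_{|\tau-\tau_*|\le3\eta}$.

Thus $g_1$ and $Jg_2$ are $O(\eta)$ everywhere, and $O(\eps)$ where $\tau\le\tau_*-3\eta$. Now $y=\cG_0(g_1-Jg_2)+O(\eps)$ and $\omega=J(y+g_2)$, so Eq.~\eqref{eq:cG} gives both claims. For the second, note that $s\le t$, $\tau(t,x)\le\tau_*-4\eta$ and $\tau(s,x')\ge\tau_*-3\eta$ together force $|x-x'|\ge m\eta/\eps$.
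\end{proof}

\begin{lemma}[The delay]\label{lem:delay}
We have $|\Theta|\le\eta+C\eps$.
\end{lemma}

\begin{proof}
We first show that a late back is accelerated and an early one is slowed down:
\begin{equation}\label{eq:push}
\pm\vartheta_-\ge m\eta\quad\text{wherever}\quad\zeta(a_-)\ne0\ \text{ and }\ \tau=\tau_*\pm\eta+O(\eps)\,.
\end{equation}
At such a point $(t,x)$ we have $\Theta(t)=\pm\eta+O(\eps)$, and hence $t\ge m/\eta$. Consider the box of points $(t',x')$ with $0\le t-t'\le\eps^{-1/4}$ and $|x-x'|\le\eps^{-1/4}$. There $t'>0$, $T_-(x')>0$, and $|\xi_-|\le C\eps^{-1/4}$.

Put $A:=u_*-\gamma w_*>0$. By Lemma~\ref{lem:slow}, $\dot w=\eps(A-a_-+O(\eta))$ where $|\tau-\tau_*|\le4\eta$. We integrate this at fixed $x'$, starting when $\tau=\tau_*-4\eta$, or at time $0$ if that is later. At the starting point $\tau\le\tau_*$, and $w=\bar w(\tau)+O(\eps)=w_*+A(\tau-\tau_*)+O(\eps)$. With Eq.~\eqref{eq:apm} we find
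$$w-w_*=\pm A\eta+O(\eps^{3/4})\quad\text{in the box.}$$
By Eqs.~\eqref{eq:Q} and \eqref{eq:Qz}, the function $y=z_*-z$ solves $\dot y=(D+q)y+w-w_*+O(1-a_+)$ with $-C\le q\le-\alpha/2$. By Eq.~\eqref{eq:G}, the data and the sources outside the box contribute $O(e^{-b\eps^{-1/4}})$ to $y(t,x)$. Since $G_01\ge m$, Eq.~\eqref{eq:push} follows.

Let $\tilde a,\tilde\vartheta$ be the functions $a_+,\vartheta_+$ delayed by the time $(\tau_*+\eta)/\eps$. Then $\tilde a\le a_-$ at $t=0$. Where $\zeta(\tilde a)$ and $\zeta(a_-)$ are both nonzero, Lemma~\ref{lem:slow} and Eq.~\eqref{eq:push} give $\tilde\vartheta\le C\eps\le\vartheta_-$. Where one of them vanishes, both are $O(|\tilde a-a_-|)$. In either case
$$(\p_t-D)(\tilde a-a_-)\le C|\tilde a-a_-|\,.$$
Hence $\tilde a\le a_-$ up to time $t_1$. By Eqs.~\eqref{eq:apm} and \eqref{eq:lag}, this implies $\Theta\le\eta+C\eps$. The delay $(\tau_*-\eta)/\eps$ gives the lower bound in the same way.
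\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

By continuity, Lemmas~\ref{lem:slow} and \ref{lem:delay} hold for all $t\ge0$. In particular $z=O(\eps)$ where $\zeta(a_+)\ne0$, and $z-z_*=O(\eta)$ where $\zeta(a_-)\ne0$. So the truncations are inactive, we have a solution of Eq.~\eqref{eq:FHN}, and the forcing terms in Lemma~\ref{lem:forced} are $O(\eta)$.

Shift time so that $T_+(0)=0$, and let $\sigma_0\to-\infty$. The initial time tends to $-\infty$. Along a subsequence, the first component and the phases converge locally uniformly by compactness. The second component then converges by its differential equation. The limit $U$ is a solution on $\R^2$, and
\begin{align*}
U_1&=\phi(\sigma_+(t),x)-\phi(\sigma_-(t),x)+\bar z(\tau)+O(\eta)\,,& U_2&=\bar w(\tau)+O(\eta)\,,\\
\eps(T_--T_+)&=\tau_*+O(\eta)\,,&|\dot\sigma_\pm-1|+|\ddot\sigma_\pm|&\le C\eta\,.
\end{align*}
These formulas give (P1), (P2) and (P4) for large $L$ and $\tau_1$. They also give all of Theorem~\ref{thm:main}(i) except the decay. Where $|\xi_\pm|\le L+1$, the function $U_1\mp\phi(\sigma_\pm)$ is within $C\eta$ of a constant, and its second time derivative is bounded by interior estimates. So its first time derivative is $O(\sqrt\eta)$, and Lemma~\ref{lem:front} gives (P3).

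By (P2), Lemma~\ref{lem:damped} applies to
\begin{equation}\label{eq:q}
q:=f'(U_1)-\one_Z\,.
\end{equation}
As $\dot U$ is a bounded solution of the linearized system,
\begin{equation}\label{eq:exact}
\dot U_1=\cG_0(\one_Z\dot U_1)\,,\qquad\dot U_2=J\dot U_1\,.
\end{equation}
Now Eq.~\eqref{eq:cG}, (P1) and interior estimates yield
\begin{equation}\label{eq:loc}
|\dot U|+|\p_x\dot U_1|\le Ce^{-b\eps|\xi_+|}\,.
\end{equation}
The limits of $U$ as $t\to\pm\infty$ are therefore stationary solutions $(y,y/\gamma)$, with $|y|\le C\eta$ and $Dy+f(y)-y/\gamma=0$. They vanish by the maximum principle. Integrating Eq.~\eqref{eq:loc} in time gives the decay of $U$.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:block}}

For small $\nu$, the bistable cubic $f+2\nu$ has a decreasing front $\phi_\nu$ of speed $c_\nu<\kappa_1$, with $\phi_\nu(-\infty)>1+\nu$ and $0<\phi_\nu(\infty)<\frac12$. It satisfies
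$$D\phi_\nu+f(\phi_\nu)+\nu=(\kappa-c_\nu)\phi_\nu'-\nu\,.$$
Choose $\ell$ so that $\phi_\nu(\ell)<\frac12$, and $2K|\phi_\nu'|\le\nu$ outside $[-\ell,\ell]$. Then the right side is nowhere positive. So $\phi_\nu(x)$ is a stationary supersolution of the equation for $u_1$. It lies above $u_1$ at all sufficiently early times, and hence at all times.\hfill$\Box$

\section{Linearized stability, uniformly in the radius}\label{sec:lin}

From now on, $U$ is any solution satisfying (P1)--(P4), $X:=T_+^{-1}$, and $P:=\dot U_1$. The operators $G_\mu$ and $\cG_\mu$ refer to the potential in Eq.~\eqref{eq:q}. Eqs.~\eqref{eq:exact} and \eqref{eq:loc} remain valid, since they use only (P1) and (P2). On the $n$-th angular mode, the linearization about $U$ is
$$
\cL_n(t)=\begin{pmatrix}D-\mu+f'(U_1)&-1\\ \eps&-\eps\gamma\end{pmatrix}.
$$

An angle-dependent phase shift has large gradient where the surface is thin, so we switch it off there. Let $\log\hat\rho$ be a mollification of $\log\rho$ at scale $1$, and let $\chi=\chi_n:=(1+n^2\hat\rho^{-2})^{-1}$. Then $0<\chi\le1$, and
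\begin{equation}\label{eq:chi}
|1-\chi|+|\chi'|+|D\chi|+\mu\chi\le C\bar\mu\,.
\end{equation}
For any fixed $b$, Eq.~\eqref{eq:mu} implies that
\begin{equation}\label{eq:weight}
e^{-b\eps|\xi_+|}\,\bar\mu(x)\le C_\eps\,\tilde\mu(X(t))\,.
\end{equation}
Since $(\p_t-\cL_n)(\chi\dot U)=-E\bigl((D\chi-\mu\chi)\dot U+2\chi'\p_x\dot U\bigr)$, it follows from Eq.~\eqref{eq:loc} that
\begin{equation}\label{eq:approx}
\|(\p_t-\cL_n)(\chi\dot U)(t)\|\le C_\eps\,\tilde\mu(X(t))\,.
\end{equation}

\begin{proposition}[Linearized decay]\label{prop:lin}
Let $\dot v=\cL_n(t)v+g$ for $t>t_0$. Define $h$ and $r$ by
\begin{equation}\label{eq:h}
\dot h+h=\frac{v_1(t,X(t))}{P(t,X(t))}\,,\qquad h(t_0)=0\,,\qquad v=h\chi_n\dot U+r\,.
\end{equation}
Then
$$
[h,r]_n:=\sup_{t\ge t_0}\|r\|+\int_{t_0}^\infty\bigl(\|r\|+|\dot h|+\tilde\mu_n(X(t))|h|\bigr)dt\le C_\eps\Bigl(\|v(t_0)\|+\int_{t_0}^\infty\|g\|\,dt\Bigr)\,.
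$$
If the right side is finite, then $\|r(t)\|\to0$ as $t\to\infty$.
\end{proposition}

The point is that neither $C_\eps$ nor the range of $\eps$ depends on $n$, $t_0$ or $\rho$. The proof occupies the rest of this section.

\subsection{The renewal kernel}

We identify each of the zones $Z_\pm$ with the strip $[-L,L]\times\R$ through the coordinates $(\xi_\pm,x)$. For $j\in\Z$, let $|\psi|_j$ and $\osc_j\psi$ be the supremum norm and the oscillation of $\psi$ on the closed cell $[-L,L]\times[j,j+1]$. Set
$$
\|\psi\|_1:=\sum_j|\psi|_j\,,\qquad N_\lambda(\psi):=\sum_j\bigl(\osc_j\psi+(\tilde\mu(j)+\lambda)|\psi|_j\bigr)\qquad(\lambda\ge0)\,.
$$
On functions that vanish for $x$ near $-\infty$, $N_\lambda$ dominates the supremum norm. We say that a linear operator $A$ has \textbf{size} $\lambda$ if $|A\psi|_j\le C\lambda\sum_le^{-b|j-l|}|\psi|_l$. Then
\begin{equation}\label{eq:cancel}
A\text{ has size }\lambda\ \text{ and }\ |A1|\le C\lambda\tilde\mu\quad\Longrightarrow\quad\|A\psi\|_1\le C\lambda N_0(\psi)\,.
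\end{equation}
To see this, let $\psi_j$ be a value of $\psi$ on the $j$-th cell, and write $A\psi=A(\psi-\psi_j)+\psi_jA1$ there. Then bound $|\psi-\psi_j|_l$ by the sum of the oscillations over the cells from $j$ to $l$.

For $i,i'\in\{+,-\}$, define $p_i:=G_0(\one_{Z_i}|P|)$ and
$$
\cK_\mu^{ii'}\psi:=\frac{\cG_\mu(\one_{Z_{i'}}P\psi)}P\bigg|_{Z_i},\qquad
\cP^i_\mu\psi:=\frac{G_\mu(\one_{Z_i}|P|\psi)}{p_i}\bigg|_{Z_i},\qquad
\cE^{ii'}_\mu:=\cK^{ii'}_\mu-\delta_{ii'}\cP_\mu^i\,.
$$
By Eq.~\eqref{eq:exact} and by definition,
\begin{equation}\label{eq:one}
\cK_0^{i+}1+\cK_0^{i-}1=1\,,\qquad\cP_0^i1=1\,.
\end{equation}

\begin{lemma}[Kernel estimates]\label{lem:kernel}
\leavevmode
\begin{enumerate}[(i)]
\item We have $0<p_i\le Ce^{-b|\xi_i|}$, and $p_i=|P|+O(\eps)$ on $Z_i$.
\item The operators $\cP^i_\mu$ have size $1$, and $|(\cP^i_0-\cP^i_\mu)\psi|_j\le C\tilde\mu(j)\sum_le^{-b|j-l|}|\psi|_l$.
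\item The operators $\cE_\mu^{ii'}$ have size $\eps$, and $|(\cE_0^{ii'}-\cE_\mu^{ii'})1|\le C\eps\tilde\mu$.
\item The operator $\cK_\mu^{+-}$ has size $\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:res}, $\cG_\mu=G_\mu-\cH_\mu$ with $\cH_\mu:=\cG_\mu JG_\mu$. We also have
$$G_0-G_\mu=G_\mu\mu G_0\,,\qquad\cH_0-\cH_\mu=\cG_\mu\mu\cH_0+\cG_\mu J(G_0-G_\mu)\,.$$
Let $|g|\le1$ be supported in the $l$-th cell of $Z_i$. Recall that $\mu=(1+\mu)\bar\mu$, and note that $J(e^{-b|\xi_i|})\le C\eps$. Eqs.~\eqref{eq:mu}, \eqref{eq:G} and \eqref{eq:cG} then give, in turn,
\begin{equation}\label{eq:cell}
\begin{aligned}
|G_\mu g|&\le Ce^{-b|x-l|-b|\xi_i|}\,,&\qquad|(G_0-G_\mu)g|&\le C\tilde\mu\,e^{-b|x-l|-b|\xi_i|}\,,\\
|\cH_\mu g|&\le C\eps\,e^{-b|x-l|}\,,&|(\cH_0-\cH_\mu)g|&\le C\eps\tilde\mu\,e^{-b|x-l|}\,.
\end{aligned}
\end{equation}
On the other zone, $e^{-b|\xi_i|}\le C\eps$ by (P1). Since $P=p_+-p_--\cH_0(\one_ZP)$, this proves (i). Part (ii) follows from (i), (P3) and the first line of Eq.~\eqref{eq:cell}.

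For (iii), write $\cE^{ii'}_\mu\psi=\lambda\,G_\mu g-P^{-1}\cH_\mu g$ with $g=\one_{Z_{i'}}P\psi$. If $i\ne i'$, then $\lambda=P^{-1}$, and we evaluate on the other zone. If $i=i'$, then $\lambda=P^{-1}(1-|P|/p_i)=O(\eps)$. In both cases $\lambda$ is independent of $\mu$, and Eq.~\eqref{eq:cell} applies.

For (iv), causality and (P1) show that the $l$-th cell of $Z_-$ influences the $j$-th cell of $Z_+$ only if $j-l\ge m/\eps$. So (iii) improves by a factor $e^{-m/\eps}$.
\end{proof}

The next lemma says that the phase of the back is drawn towards the phase of the front.

\begin{lemma}[The restoring term]\label{lem:k}
The function $k:=\cK_0^{-+}1$ satisfies $m\eps\le k\le C\eps$.
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:kernel}. Let $y:=\cG_0(\one_{Z_+}P)$. By Eq.~\eqref{eq:cell}, $|y|\le Ce^{-b|\xi_+|}+C\eps$ and $|Jy|\le C\eps$. By Eq.~\eqref{eq:cG}, $P-y=\cG_0(\one_{Z_-}P)$ is $O(e^{-b|\xi_-|})$ for $\xi_-<0$. Since $JP=\eps(U_1-\gamma U_2)$, property (P4) shows that $Jy\ge m\eps$ where $\xi_-=-\eps^{-1/2}$.

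In the region $|\xi_-|\le\eps^{-1/2}$ we have $\p_tJy=\eps(y-\gamma Jy)=O(\eps^2)$, so $Jy\ge m\eps$ throughout it. From $y=p_+-G_0Jy$, $G_01\ge m$ and Eq.~\eqref{eq:G} we obtain $y\le-m\eps$ on $Z_-$. As $-C\le P<0$ there, the lemma follows.
\end{proof}

\subsection{The scalar renewal equation}

All equations on the zones are of Volterra type, because the operators $G_\mu$ and $\cG_\mu$ are given by Duhamel integrals. Hence they have at most one solution that vanishes for $t<t_0$ and is bounded on bounded time intervals.

\begin{lemma}[Renewal estimate]\label{lem:renewal}
Fix $i\in\{+,-\}$ and $\lambda\ge0$, and let $k$ be a function on $Z_i$ with $m\lambda\le k\le C\lambda\le\frac12$. If $g$ vanishes for $t<t_0$ and $\|g\|_1<\infty$, then the equation
$$\psi=(1-k)\cP^i_\mu\psi+g$$
has a solution that vanishes for $t<t_0$, and $N_\lambda(\psi)\le C\|g\|_1$.
\end{lemma}

\begin{proof}
Put $\omega:=\one_{Z_i}|P|/p_i$. Then $\dot p_i=(D+q+\omega)p_i$, so Lemma~\ref{lem:pos} applies to the potential $q+\omega$. Let $y$ vanish for $t\le t_0$ and solve
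$$\dot y=(D+q+\omega-V)y+\omega p_ig\,,\qquad V:=\mu+k\omega\,.$$
Set $\psi:=(1-k)y/p_i+g$ on $Z_i$. Then $y=G_\mu(\omega p_i\psi)$, so $\psi$ solves the equation.

Suppose first that $g$ is supported in the $l$-th cell. Then $|\psi|_j=0$ for $j<l-C$. For the other $j$, Lemma~\ref{lem:pos}(ii) with $\beta=m(\bar\mu+\lambda)$ and Eq.~\eqref{eq:mu} give
$$|\psi|_j\le C\|g\|_1\exp\Bigl(-m\int_l^j(\tilde\mu+\lambda)\Bigr)\,.$$
Multiplying by $\tilde\mu(j)+\lambda$ and comparing the sum with an integral, we get
\begin{equation}\label{eq:kill}
\sum_j(\tilde\mu(j)+\lambda)|\psi|_j\le C\|g\|_1\,.
\end{equation}
If $\mu=k=0$, then Lemma~\ref{lem:pos}(i) gives $\osc_j\psi\le Ce^{-b|j-l|}\|g\|_1$, and so
\begin{equation}\label{eq:osc}
\sum_j\osc_j\psi\le C\|g\|_1\,.
\end{equation}
Both bounds extend to all $g$ by superposition. For general $\mu$ and $k$, write
$$\psi=\cP^i_0\psi+g'\,,\qquad g'=g-k\cP_\mu^i\psi-(\cP_0^i-\cP_\mu^i)\psi\,.$$
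By Lemma~\ref{lem:kernel}(ii), Eq.~\eqref{eq:mu} and Eq.~\eqref{eq:kill}, $\|g'\|_1\le C\|g\|_1$. So Eq.~\eqref{eq:osc} holds in general.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}

By Duhamel's formula and dominated convergence, we may assume that $g=0$ and $\|v(t_0)\|=1$. Extend $v$ by zero to $t<t_0$. Then $v_1=\cG_\mu(\one_Zv_1)+y^0$, where $y^0$ is the first component of the solution of the homogeneous damped system with the same data. Let $\psi^\pm$ and $g^\pm$ be the restrictions of $v_1/P$ and $y^0/P$ to $Z_\pm$. Then
$$\psi^i=\cK_\mu^{i+}\psi^++\cK_\mu^{i-}\psi^-+g^i\,,$$
and $\|g^\pm\|_1\le C/\eps$ by Lemma~\ref{lem:damped}. In terms of the function $d:=\psi^--\psi^+$ on the strip, and with $k$ from Lemma~\ref{lem:k}, the equations become
\begin{equation}\label{eq:system}
\begin{aligned}
\psi^+-\cP_\mu^+\psi^+&=A_1\psi^++\cK_\mu^{+-}d+g^+\,,\\
d-(1-k)\cP_\mu^-d&=A_2d+A_3\psi^++g^-\,,
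\end{aligned}
\end{equation}
where
$$A_1=\cE_\mu^{++}+\cE_\mu^{+-}\,,\qquad A_2=\cE_\mu^{--}+k\cP_\mu^-\,,\qquad A_3=\cK_\mu^{--}+\cK_\mu^{-+}-1\,.$$
These three operators have sizes $\eps$, $\eps$ and $1$. When $\mu=0$, they annihilate constants, by Eq.~\eqref{eq:one}. So Lemma~\ref{lem:kernel} verifies the hypotheses of Eq.~\eqref{eq:cancel}, and we obtain
\begin{align*}
\|A_1\psi^++\cK_\mu^{+-}d\|_1&\le C\eps N_0(\psi^+)+C\eps N_\eps(d)\,,\\
\|A_2d+A_3\psi^+\|_1&\le C\eps N_\eps(d)+CN_0(\psi^+)\,.
\end{align*}
Invert the left sides of Eq.~\eqref{eq:system} by Lemma~\ref{lem:renewal}, with $\lambda=0$ and $\lambda=\eps$. For small $\eps$, the resulting map is a contraction in the norm $N_0(\psi^+)+\sqrt\eps\,N_\eps(d)$. It acts on pairs that vanish for $t<t_0$ on $Z_+$ and $Z_-$, respectively; this class is preserved because $T_->T_+$. By uniqueness, its fixed point is our solution. Hence
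\begin{equation}\label{eq:N}
N_0(\psi^+)+\|d\|_1\le C_\eps\,.
\end{equation}

Let $\psi_0(t)$ be the value of $\psi^+$ at $(t,X(t))$. By Eq.~\eqref{eq:h},
$$\dot h(t)=\int_0^\infty e^{-s}\bigl(\psi_0(t)-\psi_0(t-s)\bigr)ds\,.$$
Since $\int|\psi_0(t)-\psi_0(t-s)|\,dt\le C(1+s)N_0(\psi^+)$ and $h=\psi_0-\dot h$, we get
$$\int_{t_0}^\infty\bigl(|\dot h|+\tilde\mu(X(t))|h|\bigr)dt\le C_\eps\,.$$
At a given time, $Z$ meets a bounded number of cells, all within distance $C/\eps$ of $X(t)$. On $Z$ we have
$$r_1/P=(\psi^\pm-\psi_0)+\dot h+(1-\chi)h\,.$$
So Eqs.~\eqref{eq:N}, \eqref{eq:chi} and \eqref{eq:weight} show that $\int\|\one_Zr_1\|\,dt\le C_\eps$. Finally, $r$ solves the damped system with the source
$$\one_ZEr-\dot h\chi\dot U-h\,(\p_t-\cL_n)(\chi\dot U)\,.$$
By Eq.~\eqref{eq:approx}, the norm of this source has time integral at most $C_\eps$. The claims on $r$ now follow from the propagator bound in Lemma~\ref{lem:damped}.\hfill$\Box$

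\section{Nonlinear stability and symmetrization}\label{sec:nonlin}

\subsection{Decomposition of the solution near the pulse}

To compose $U$ with a phase in the Wiener algebra, we need analyticity in time.

\begin{lemma}[Analyticity]\label{lem:analytic}
The operator $D-\mu$ generates an analytic semigroup on the bounded continuous functions. The pulse is analytic in $t$, and
$$|\p_t^jU|+|\p_t^j\p_xU_1|\le j!\,C^j\,e^{-b\eps|\xi_+|}\qquad(j\ge1)\,.$$
\end{lemma}

\begin{proof}
For $\Re\lambda>0$, let $y$ be the bounded solution of $(\lambda+\mu-D)y=g$. Given $x_0$, put $\Lambda=\lambda+\mu(x_0)$, so that $|\Lambda|\ge\max\{|\lambda|,\mu(x_0)\}$. Use the variable $|\Lambda|^{1/2}(x-x_0)$ on an interval $[-\ell,\ell]$. There the equation is $(\Lambda/|\Lambda|)y-y''=g/|\Lambda|$, up to lower order terms with coefficients $O(\ell|\lambda|^{-1/2})$, because $|\mu'|\le C\mu$. Taking first $\ell$ and then $|\lambda|$ large, we get $|y(x_0)|\le C\|g\|/|\lambda|+\frac12\|y\|$. So $\|y\|\le C\|g\|/|\lambda|$ on a half-plane, which implies sectoriality \cite[Proposition 2.1.11]{Lunardi}.

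The nonlinearity is a polynomial. Picard iteration in complex time, started at each real time, therefore extends $U$ to a bounded holomorphic function on a strip $|\Im t|<m$. On a smaller strip $DU_1$ is bounded by the equation, and hence so is $\p_xU_1$. For fixed $x$, apply the two-constants theorem on half-discs centered on the real axis. It extends Eq.~\eqref{eq:loc} to a strip, with a smaller $b$. Cauchy's estimates complete the proof.
\end{proof}

Write Eq.~\eqref{eq:FHN} as $\dot u=E\Delta u+F(u)$, with $\Delta=\Delta_{\cS_\rho}$. For a function $W(t,x)$, let $W_H:=W(t+H,x)$. We look for a solution of the form
$$
u=U_H+r\,,\qquad H=\sum_nh_n(t)\chi_n(x)e^{in\theta}\,,\qquad r=\sum_n\hat r_n(t,x)e^{in\theta}\,.
$$
By the chain rule, $u$ is a solution if and only if $v:=H\dot U+r$ satisfies
\begin{equation}\label{eq:v}
\dot v=E\Delta v+F'(U)v+\cN\,,
\end{equation}
where
\begin{align*}
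\cN={}&F(U_H+r)-F(U_H)-F'(U)r-\dot H\bigl((\dot U)_H-\dot U\bigr)\\
&+E\Bigl(\Delta H\,\bigl((\dot U)_H-\dot U\bigr)+2\p_xH\bigl((\p_x\dot U)_H-\p_x\dot U\bigr)+(\nabla H\cdot\nabla H)(\ddot U)_H\Bigr)
\end{align*}
and $\nabla=(\p_x,\rho^{-1}\p_\theta)$. Let $\cX$ be the complex Banach space of sequences $(h_n,\hat r_n)$, with $h_n$ absolutely continuous, $h_n(t_0)=0$, and $\hat r_n$ continuous, for which
$$\|(h,r)\|_\cX:=\sum_n[h_n,\hat r_n]_n<\infty\,.$$

\begin{lemma}[Quadratic estimate]\label{lem:quad}
On a ball $\|(h,r)\|_\cX<m$, the term $\cN$ depends holomorphically on $(h,r)$, and
$$\int_{t_0}^\infty\|\cN\|_\cA\,dt\le C_\eps\|(h,r)\|_\cX^2\,.$$
\end{lemma}

\begin{proof}
Let $M:=\|(h,r)\|_\cX$. At each time $\|H\|_\cA\le\sum|h_n|\le M$ and $\|r\|_\cA\le M$. The time integrals of $\|r\|_\cA$, of $\|\dot H\|_\cA$, and of $S(t):=\sum\tilde\mu_n(X(t))|h_n|$ are also at most $M$.

Put $\omega:=e^{-b\eps|\xi_+|/2}$, with $b$ from Lemma~\ref{lem:analytic}. The norm $\|\cdot\|_\cA$ is submultiplicative. Expanding in Taylor series in $H$, we find
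$$\|\omega^{-2}(W_H-W)\|_\cA\le CM\quad(W=U,\ \dot U,\ \p_x\dot U_1)\,,\qquad\|\omega^{-2}(\ddot U)_H\|_\cA\le C\,.$$
By Eqs.~\eqref{eq:chi} and \eqref{eq:weight}, $\|\omega^2\Delta H\|_\cA+\|\omega^2\p_xH\|_\cA\le C_\eps S$. Moreover $|\nabla(\chi_ne^{in\theta})|\le C\bar\mu_n^{1/2}$, so the Cauchy-Schwarz inequality gives
$$\|\omega\nabla H\|_\cA^2\le C_\eps\Bigl(\sum_n\tilde\mu_n(X(t))^{1/2}|h_n|\Bigr)^2\le C_\eps MS\,.$$
Altogether, $\|\cN\|_\cA\le C_\eps M(\|r\|_\cA+\|\dot H\|_\cA+S)$. The same bounds show that $\cN$ is a convergent power series in $(h,r)$.
\end{proof}

We will also use an observation in the spirit of Datko's theorem. Let $d,\beta\ge0$ be functions of time, with $\beta$ bounded, such that for all $t\ge t_0$
\begin{equation}\label{eq:datko}
\sup_{s\ge t}d(s)+\int_t^\infty\beta(s)d(s)\,ds\le M\,d(t)\,.
\end{equation}
Then $d(t')\int_t^{t'}\beta\le M^2d(t)$ for $t'\ge t$. So $d$ is halved whenever $\int\beta$ grows by $2M^2$, and
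\begin{equation}\label{eq:datko2}
d(t)\le2M\,d(t_0)\exp\Bigl(-\frac{\log2}{2M^2}\int_{t_0}^t\beta\Bigr)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (i) is Proposition~\ref{prop:exist}.

\medskip\noindent(ii) Given $(h,r)\in\cX$, form $\cN$. Solve Eq.~\eqref{eq:v} mode by mode with $v(t_0)=u_0-U(t_0)$, and split each mode as in Eq.~\eqref{eq:h}. By Proposition~\ref{prop:lin} and Lemma~\ref{lem:quad}, the result has $\cX$-norm at most $C_\eps(\delta+\|(h,r)\|_\cX^2)$. By Cauchy's estimates, this map is a contraction on a small ball when $\delta$ is small. Its fixed point depends analytically on $u_0$, and
\begin{equation}\label{eq:fixed}
\|(h,r)\|_\cX\le C_\eps\delta\,.
\end{equation}
For real $u_0$, the functions $H$ and $r$ are real by uniqueness. Then $u=U_H+r$ is a bounded continuous solution with $u(t_0)=u_0$, and $\|u-U\|_\cA\le C_\eps\delta$.

The limits $h_n^*:=\lim_{t\to\infty}h_n(t)$ exist. Put $h_*:=\sum h_n^*e^{in\theta}$. If $h_n^*\ne0$, then $\tilde\mu_n(X(t))$ is integrable by Eq.~\eqref{eq:fixed}, and so it tends to zero by Eq.~\eqref{eq:mu}. By dominated convergence,
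$$
\|u-U_{h_*}\|_\cA\le\sum_n\Bigl(\|\hat r_n\|+C|h_n-h_n^*|+C_\eps\tilde\mu_n(X(t))|h_n^*|\Bigr)\to0\,.
$$

\medskip\noindent(iii) The function $\bar\mu_1=(1+\rho^2)^{-1}$ is Lipschitz. If it is integrable on $(0,\infty)$, then $\rho\to\infty$. With Eq.~\eqref{eq:mu}, we see that $\rho^{-2}$, $\bar\mu_1$ and $\tilde\mu_1$ are integrable on $(0,\infty)$ either all together or not at all. In the present case they are not. As $\tilde\mu_n\ge\tilde\mu_1$ for $n\ne0$, the function $h_*$ is constant.

Let $d(t):=\|u(t)-U(t+h_*)\|_\cA$ and $\beta(t):=\tilde\mu_1(X(t))$. By (P3),
\begin{equation}\label{eq:sep}
m|s-s'|\le\|U(s)-U(s')\|\le C|s-s'|\qquad(|s-s'|\le1)\,.
\end{equation}
We reduce $\delta_\eps$ so that (ii) can be applied again at any later time. Regard $u(t)$ as a perturbation of $U(t+h_0(t))$. Its size is at most $d_0(t):=\|r\|_\cA+C\sum_{n\ne0}|h_n|$. So (ii) and Eq.~\eqref{eq:sep} give $|h_*-h_0(t)|\le C_\eps d_0(t)$, and hence $d\le C_\eps d_0$. By Eq.~\eqref{eq:fixed},
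$$\sup_{s\ge t_0}d(s)+\int_{t_0}^\infty\beta(s)d(s)\,ds\le C_\eps\delta\,.$$
Now apply this inequality to $u(t)$, regarded as a perturbation of $U(t+h_*)$. Since $\beta(s+h_*)$ is comparable to $\beta(s)$, we obtain Eq.~\eqref{eq:datko} with $M=C_\eps$. Eq.~\eqref{eq:datko2} then gives Eq.~\eqref{eq:rate}.

\medskip\noindent(iv) Let $\Pi(t,s)$ be the propagator of $\cL_1$. For the solution $v(t)=\Pi(t,s)\varphi$, let $\lambda_s(\varphi)$ be the limit of its phase $h(t)$ in Proposition~\ref{prop:lin}. This is a bounded linear functional, and $\lambda_s=\lambda_t\Pi(t,s)$ for $s<t$.

Take $\varphi=\chi_1\dot U(s)$. By Eq.~\eqref{eq:approx}, the difference $v-\chi_1\dot U$ solves the linearized equation with zero data and a source of integral at most $C_\eps\int_s^\infty\beta$. In the present case $\beta$ is integrable and $\chi_1(X(t))\to1$. So Proposition~\ref{prop:lin} gives $|\lambda_s(\varphi)-1|\le C_\eps\int_s^\infty\beta$. In particular $\lambda_s\ne0$ for large $s$.

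Next, expand $\Pi(t,s)$ in its Dyson series about the semigroup of $E(D-\mu)$, and rescale the time integrals to $[0,1]$. Lemma~\ref{lem:analytic} shows that $\Pi(t,s)$ is analytic in $s<t$. Hence $\lambda_s$ is analytic in $s\in\R$. If $\lambda_{t_0}$ were zero, then $\lambda_s$ would vanish for all $s<t_0$, and so for all $s$. Therefore $\lambda_{t_0}\ne0$.

The coefficient $h_1^*$ is a real-analytic function of $u_0$ on the ball $\delta<\delta_\eps$. Its derivative at the center is $\varphi\mapsto\lambda_{t_0}(\hat\varphi_1)$, which is not zero. So $h_1^*\ne0$ on an open dense set. For such $u_0$, choose angles with $h_*(\theta)\ne h_*(\theta')$. By (ii) and (P3),
$$\liminf_{t\to\infty}|u_1(t,X(t),\theta)-u_1(t,X(t),\theta')|\ge m|h_*(\theta)-h_*(\theta')|>0\,.$$
This completes the proof.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:H21}}

In this proof, $\nu>0$ and the constants implied by $\lesssim$ may depend on $\eps$ and $\rho$, but not on $t_0$. By Lemma~\ref{lem:analytic}, the decay of $U$, and the equation, $U$, $\dot U$ and $\ddot U$ are bounded in $H^{2,1}$. Let $\dot v=(E\Delta+F'(U))v$ with $\|v(t_0)\|_{2,1}=1$. We claim that
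\begin{equation}\label{eq:H21}
\|v(t)-h\dot U(t)\|_{2,1}\lesssim e^{-\nu(t-t_0)}\quad\text{for some }|h|\lesssim1\,.
\end{equation}

We first prove this in $L^2$. For the modes $|n|\ge\sup\rho$ we have $f'(U_1)-\mu\le-\frac23$. As in \cite{TBS}, the energy $\int(|v_1|^2+\eps^{-1}|v_2|^2)\rho\,dx$ of each such mode decays at a uniform exponential rate.

Each of the finitely many other modes has data in $H^1(\R)^2$, so the data are bounded and continuous. If $n\ne0$, then $\tilde\mu_n\gtrsim1$, and Proposition~\ref{prop:lin} gives Eq.~\eqref{eq:datko} for $d=\|\hat v_n\|$ and $\beta=1$. If $n=0$, it gives the same for $d=\inf_h\|\hat v_0-h\dot U\|$, and the minimizing numbers $h$ converge exponentially. So these modes of $v-h\dot U$ decay exponentially in the supremum norm. They solve the damped system with an exponentially decaying source supported in $Z$, whose time slices have bounded length. The damped system dissipates the same energy, so they decay in $L^2$ too.

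The operator $E\Delta$ is self-adjoint and nonpositive on $L^2$, and $F'(U(t))$ is bounded and Lipschitz in $t$. By parabolic theory \cite[Theorem 5.6.1]{Pazy}, the propagator over a unit time interval maps $L^2$ boundedly into the domain of $E\Delta$. Over shorter intervals it is uniformly bounded on that domain. This gives the decay of $\Delta(v-h\dot U)_1$. The decay of $\p_x(v-h\dot U)_2$ follows by integrating the second equation. This proves Eq.~\eqref{eq:H21}.

Since $H^2(\cS_\rho)$ is a Banach algebra, the nonlinear remainder is quadratic in $H^{2,1}$. So the argument for Lemma~\ref{lem:forced} applies to $d_k=\|u(t_0+kt_*)-U(\sigma_k)\|_{2,1}$, with $\sigma_0=t_0$. It yields Eq.~\eqref{eq:step} with $g=0$, and $|\sigma_{k+1}-\sigma_k-t_*|\lesssim d_k$. For small $\delta$ we obtain $d_k\le2^{-k}\delta$. Hence $\sigma_k-t_0-kt_*$ converges geometrically to a number $h_*$ with $|h_*|\lesssim\delta$, and the theorem follows.\hfill$\Box$

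\end{document}
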